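# Nottingham Lie algebras with diamonds of finite and infinite type, by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avitabile and Mattarei constructed Nottingham Lie algebras in which one diamond in every $p^s$ has finite type, the finite types forming a non-constant arithmetic progression. Their proof uses grading switching by Laguerre polynomials of derivations, and a separate construction when the types lie in the prime field. We give one short, elementary proof of both their theorems, with the same algebras, bases and gradings. After rescaling one variable, the grading is a grading by monomials, and the diamond types are read off from a single derivative.

## 1. Known results and what is new

The result in question consists of Theorems 5.1 and 6.1 of Avitabile and Mattarei [AM14], in the numbering of the arXiv version. They realize these Nottingham algebras as loop algebras of $H(2;(s+1,n);\Phi(1))$ and of $H(2;(s+1,n))^{(2)}$, respectively. The constant progression had been treated in [AM07], and uniqueness was proved later in [AM21].

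The difficulty is to produce the cyclic gradings. For the first algebra, [AM14] invokes the grading switching theorem of [AM15]. That theorem rests on an analogue of $e^Xe^Y=e^{X+Y}$ for Laguerre polynomials modulo $p$; see [AM13] for a survey. One then evaluates Laguerre polynomials of $(\operatorname{ad}y)^{p^s}$ on monomials, normalizes the results, and derives their multiplication table. For the second algebra, the argument is repeated using the switching theorem for truncated exponentials of [Mat05].

This is the only proof I know of in odd characteristic. (In characteristic two, [AM14] reports a direct calculation by Scarbolo for the first family.) The recent classification of Nottingham algebras relies on it [ACM26, Theorem 4.1(d)], and notes that special tools had to be developed to produce the gradings.

**What is new** is the proof, which is simpler in three respects.

1. It uses no grading switching, in general or special form. An explicit isomorphism, essentially $y\mapsto y/w(x)$, replaces it. The only outside facts used are Lucas' theorem and Vandermonde's identity.
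2. It proves both theorems at once.
3. It needs no table of structure constants. The generators become the monomials $x$ and $y^{(q-1)}$, and the first acts as $\partial/\partial y$.

The explicit bases, and the scheme of checking the covering property inside the finite-dimensional algebra, come from [AM14]. Changing variables in Hamiltonian algebras is a classical technique, as is the description of $H(2;\underline n;\Phi(1))$ by a twisted derivative; see [Str04]. Obtaining gradings by $p$-groups by declaring $1+z$ homogeneous, where $z^p=0$, is also standard; see [BK11].

## 2. Definitions and statement

Let $\mathbb F$ be a field of odd characteristic $p$. Fix $n,s\ge1$ and put
$$q=p^n,\qquad r=p^s,\qquad N=pr(q-1).$$

### Thin algebras

An infinite-dimensional graded Lie algebra $L=\bigoplus_{d\ge1}L_d$ is *thin* if $\dim L_1=2$ and it has the *covering property*: $[v,L_1]=L_{d+1}$ for every $d$ and every nonzero $v\in L_d$. Its two-dimensional components are called *diamonds*.

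Let $X,Y$ be a basis of $L_1$, and let $V$ span $L_{d-1}$. With left-normed brackets, $L_d$ has *type* $\mu\in\mathbb F$ if
$$[V,X,X]=0=[V,Y,Y],\qquad (1-\mu)[V,X,Y]=\mu[V,Y,X].\tag{1}$$
It has type $\infty$ if the last relation is replaced by $[V,X,Y]=-[V,Y,X]$.

In a *Nottingham algebra* the second diamond is $L_q$. The generators are chosen so that $L_q$ has type $-1$ and, if $q>3$, so that $[L_2,Y]=0$. A one-dimensional component of type $0$ or $1$ may be counted as a *fake* diamond. As in the theorems of [AM14], we count these only in degrees congruent to $1$ modulo $q-1$.

The *loop algebra* of a $\mathbb Z/N\mathbb Z$-graded Lie algebra $S$ is the subalgebra of $S\otimes\mathbb F[T]$ generated by $S_1\otimes T$.

### The Hamiltonian algebras

Let $A$ be the divided power algebra with basis $x^{(k)}$, $0\le k<pr$, and product $x^{(k)}x^{(l)}=\binom{k+l}{k}x^{(k+l)}$. Adjoining divided powers of $y$ gives
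$$\mathcal O=\bigoplus_{0\le i<q}A\,y^{(i)}.$$
Divided powers outside these ranges are zero. Write $\bar x=x^{(pr-1)}$ and $\bar y=y^{(q-1)}$. The partial derivatives $f\mapsto f_x$ and $f\mapsto f_y$ are the derivations that lower the relevant exponent by one. For $f\in A$ we write $f'=f_x$.

For $c\in A$, let $H_c$ be the space $\mathcal O$ with the bracket
$$\{f,g\}_c=f_y\,(g_x+cg)-g_y\,(f_x+cf).$$
Thus, for $f,g\in A$,
$$\{fy^{(i)},gy^{(j)}\}_c=f\,(g'+cg)\,y^{(i-1)}y^{(j)}-g\,(f'+cf)\,y^{(i)}y^{(j-1)}.\tag{2}$$

The two Lie algebras of [AM14, §4] are the following.

* The Albert–Zassenhaus algebra $H(2;(s+1,n);\Phi(1))$ is $H_{\bar x}$. Indeed, $\bar x\,x^{(k)}=0$ for $k>0$. So on monomials $\{\,,\}_{\bar x}$ is the ordinary Poisson bracket $\{\,,\}_0$, except that $\{y^{(i)},y^{(j)}\}_{\bar x}=\bar x\,(y^{(i-1)}y^{(j)}-y^{(i)}y^{(j-1)})$. These are the defining formulas in [AM14].
* The graded Hamiltonian algebra $H(2;(s+1,n))^{(2)}$ is the subquotient $\mathcal O^-/\mathbb F1$ of $H_0$, where $\mathcal O^-$ is spanned by all monomials other than $\bar x\bar y$.

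Put $z=x^{(r)}$. By Lucas' theorem, for $0\le a<p$ and $0\le k,l<r$,
$$z^p=0,\qquad z^ax^{(k)}=a!\,x^{(ar+k)},\qquad x^{(k)}x^{(l)}=0\ \text{ if } k+l\ge r.\tag{3}$$
For $\sigma,\lambda\in\mathbb F$ define $(1+\sigma z)^\lambda=\sum_{i<p}\binom{\lambda}{i}(\sigma z)^i$. By Vandermonde's identity, exponents add under multiplication. In particular, integer exponents give ordinary powers.

### The theorem

**Theorem** ([AM14, Theorems 5.1 and 6.1]). *Let $\sigma,\pi\in\mathbb F$, and suppose that one of the following holds:*

* **(I)** $(\pi^p-\pi)\sigma^p=1$ *and* $S=H(2;(s+1,n);\Phi(1))$;
* **(II)** $\sigma=1$, $\pi\in\mathbb F_p\setminus\{0\}$ *and* $S=H(2;(s+1,n))^{(2)}$.

**(a)** *The elements*
$$e_{j,k,a}=(1+\sigma z)^{a-j\pi}\,x^{(k+1)}y^{(j+1)}\qquad(-1\le j<q-1,\ \ -1\le k<r-1,\ \ a\in\mathbb F_p)$$
*form a graded basis of $S$ over $\mathbb Z/N\mathbb Z$, where $e_{j,k,a}$ has degree $(1-q)(ar+k)-j$. In case (II) the two elements $1$ and $(1+z)^{p-1}x^{(r-1)}\bar y$ are omitted.*

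**(b)** *The loop algebra $L$ of $S$ is thin, with second diamond $L_q$. Its diamonds, including the fake ones, occur in the degrees $t(q-1)+1$. For $t\ge1$ the diamond in that degree has type*
$$\begin{cases}\infty&\text{if } t\not\equiv1\pmod r,\\ -1+m/\pi&\text{if } t=mr+1.\end{cases}$$

So the finite types form an arithmetic progression, which lies in $\mathbb F_p$ in case (II) and does not in case (I). The diamond in degree $(q-1)(r+1)+1$ has type $-1+1/\pi$.

In case (II), [AM14] uses the exponent $a-j\pi$ as the third index. This only relabels the same graded basis.

## 3. Proof

Put
$$u=1+\sigma z,\qquad \varepsilon=(\pi^p-\pi)\sigma^p,\qquad c=\pi u'/u=\sigma\pi\,u^{-1}x^{(r-1)}.$$
We have $\varepsilon=1$ in case (I) and $\varepsilon=0$ in case (II). In both cases $\sigma\pi\neq0$, and the bracket of $S$ comes from $H_{\varepsilon\bar x}$. We show that $H_{\varepsilon\bar x}\cong H_c$, and then work in $H_c$.

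### Step 1. The change of variables

**Lemma.** *Let $w=(1+\sigma z)^\pi$. The linear map*
$$\phi(fy^{(i)})=w^{1-i}fy^{(i)}\qquad(f\in A)$$
*is an isomorphism $H_c\to H_{\varepsilon\bar x}$.*

*Proof.* We first find the logarithmic derivative of $w$. The polynomial $P(Z)=\sum_{i<p}\binom\pi iZ^i$ satisfies
$$\pi P-(1+Z)\frac{dP}{dZ}=(\pi-p+1)\binom{\pi}{p-1}Z^{p-1}=(\pi^p-\pi)\frac{Z^{p-1}}{(p-1)!},$$
because $(\pi-i)\binom\pi i=(i+1)\binom\pi{i+1}$ for $i<p-1$. Substitute $Z=\sigma z$ and multiply by $u'=\sigma x^{(r-1)}$. By (3) this gives $\pi u'w-uw'=\varepsilon\bar x$. Since $z\bar x=0$, dividing by the unit $uw$ leaves $\bar x$ unchanged. Hence
$$h+\varepsilon\bar x=c,\qquad\text{where } h=w'/w.$$

It follows that, for $f\in A$,
$$(w^{1-i}f)'+\varepsilon\bar x\,w^{1-i}f=w^{1-i}\,(f'+cf-ihf).$$
Substituting this in (2) gives
$$\{\phi(fy^{(i)}),\phi(gy^{(j)})\}_{\varepsilon\bar x}
=w^{2-i-j}\Big(\{fy^{(i)},gy^{(j)}\}_c+hfg\,\big(i\,y^{(i)}y^{(j-1)}-j\,y^{(i-1)}y^{(j)}\big)\Big).$$
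The last two terms cancel, since $i\,y^{(i)}=y\,y^{(i-1)}$ and $j\,y^{(j)}=y\,y^{(j-1)}$. The remaining bracket lies in $Ay^{(i+j-1)}$, on which $\phi$ is multiplication by $w^{2-i-j}$. So $\phi$ preserves brackets. It is bijective because $w$ is a unit. ∎

### Step 2. The grading

For $t\in\mathbb Z$, write $1-t=ar+k$ with $0\le k<r$, and set
$$\xi_t=u^ax^{(k)}.$$
In particular $\xi_0=x$ and $\xi_1=1$. Since $u^p=1$, the element $\xi_t$ depends only on $t$ modulo $pr$. By (3), these $pr$ elements form a basis of $A$, and
$$\xi_t\,\xi_\tau\in\mathbb F\,\xi_{t+\tau-1}.\tag{4}$$

We compute $\xi_t'$ and $c\xi_t$.

* If $t\not\equiv1\pmod r$, then $k>0$, so $x^{(k)}$ annihilates $u'$ and $c$ by (3). Hence $\xi_t'=\xi_{t+1}$ and $c\xi_t=0$.
* If $t=mr+1$, then $\xi_t=u^{-m}$ and $\xi_{t+1}=u^{-m-1}x^{(r-1)}$. Hence $\xi_t'=-m\sigma\,\xi_{t+1}$ and $c\xi_t=\pi\sigma\,\xi_{t+1}$.

Therefore
$$\xi_t'+c\xi_t=\alpha_t\,\xi_{t+1},\qquad \xi_t'+2c\xi_t=\beta_t\,\xi_{t+1},\tag{5}$$
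where
$$(\alpha_t,\beta_t)=\begin{cases}(1,1)&\text{if } t\not\equiv1\pmod r,\\ \big(\sigma(\pi-m),\ \sigma(2\pi-m)\big)&\text{if } t=mr+1.\end{cases}\tag{6}$$
Note that $\alpha_t$ and $\beta_t$ are never both zero.

By (2), (4) and (5), the bracket $\{\xi_ty^{(i)},\xi_\tau y^{(j)}\}_c$ is a scalar multiple of $\xi_{t+\tau}\,y^{(i+j-1)}$. So
$$\deg\big(\xi_ty^{(i)}\big)=t(q-1)+1-i \pmod N$$
defines a grading of $H_c$, and $\phi$ carries it to a grading of $H_{\varepsilon\bar x}$. For $t=-(ar+k)$ and $i=j+1$, with $j,k,a$ as in the theorem, we have
$$\phi(\xi_ty^{(i)})=w^{-j}u^ax^{(k+1)}y^{(j+1)}=e_{j,k,a},$$
of degree $(1-q)(ar+k)-j$.

This proves (a) in case (I). In that case no $\alpha_t$ or $\beta_t$ vanishes, because $\pi$ and $2\pi$ lie outside $\mathbb F_p$.

In case (II), $w=u^\pi$ is an ordinary power of $u$, and the zeros in (6) match the two omitted elements:

* $\alpha_t=0$ exactly when $t=mr+1$ with $m\equiv\pi \pmod p$, and then $\phi(\xi_t)=1$.
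* $\beta_t=0$ exactly when $t=mr+1$ with $m\equiv2\pi\pmod p$, and then $\phi(\xi_{t+1}\bar y)=u^{p-1}x^{(r-1)}\bar y$.

Among $1,u,\dots,u^{p-1}$, only the last involves $z^{p-1}$. So the second element is the only $e_{j,k,a}$ involving $\bar x\bar y$, and the others form a basis of $\mathcal O^-$. Factoring out $\mathbb F1$ proves (a) in case (II).

From now on we use $\phi$ to identify $S$ with $H_c$, or with its corresponding subquotient. In both cases the components of $S$ have the following bases:
$$\begin{aligned}
S_{t(q-1)+1-i}&:\quad \xi_ty^{(i)}\qquad(1\le i\le q-2),\\
S_{t(q-1)+1}&:\quad \xi_t\ \ (\text{if }\alpha_t\ne0),\qquad \xi_{t+1}\bar y\ \ (\text{if }\beta_t\ne0).
\end{aligned}\tag{7}$$
If $\alpha_t=0$, then $\xi_t$ is zero in $S$. Every component is nonzero.

### Step 3. The diamonds

Since $r>1$, we have $\alpha_0=\beta_0=1$. So $S_1$ has the basis $X=x$, $Y=\bar y$. Under $\phi$ these are the generators used in [AM14]. From (2), (5) and $y\,y^{(q-2)}=-\bar y$ we get
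$$\{\xi_ty^{(i)},X\}=\xi_ty^{(i-1)},\qquad
\{\xi_ty^{(i)},Y\}=\begin{cases}-\alpha_t\,\xi_{t+1}y^{(q-2)}&\text{if } i=0,\\ \beta_t\,\xi_{t+1}\bar y&\text{if } i=1,\\ 0&\text{if } i\ge2.\end{cases}\tag{8}$$

Fix $t$, and put $V=\xi_ty$ and $W=\xi_{t+1}y^{(q-2)}$. They span the components just before and just after $S_{t(q-1)+1}$.

*Covering property.* By (7), a nonzero homogeneous $v\in S$ has, up to a scalar, one of three forms.

* $v=\xi_ty^{(i)}$ with $2\le i\le q-2$. Then $\{v,X\}=\xi_ty^{(i-1)}$ spans the next component.
* $v=V$. Then $\{v,X\}=\xi_t$ and $\{v,Y\}=\beta_t\xi_{t+1}\bar y$ span the next component.
* $v=\lambda\xi_t+\kappa\,\xi_{t+1}\bar y$, where $(\lambda\alpha_t,\kappa)\ne(0,0)$ because $v\ne0$ in $S$. Then $\{v,X\}=\kappa W$ and $\{v,Y\}=-\lambda\alpha_tW$ span the next component.

By induction, $L_d=S_d\otimes T^d$ for all $d\ge1$, and $L$ is thin. Since $\alpha_1\beta_1=2\sigma^2\pi^2\ne0$, the list (7) shows that its second diamond is $L_q$.

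*Types.* By (8),
$$\{V,X,X\}=0=\{V,Y,Y\},\qquad \{V,X,Y\}=-\alpha_tW,\qquad\{V,Y,X\}=\beta_tW.$$
Compare this with (1) and use (6). If $t\not\equiv1\pmod r$, then $\alpha_t=\beta_t$, so $L_{t(q-1)+1}$ has type $\infty$. If $t=mr+1$, its type is
$$\frac{\alpha_t}{\alpha_t-\beta_t}=-1+\frac m\pi .$$
By (7), the component is one-dimensional exactly when $\alpha_t\beta_t=0$, that is, when its type is $0$ or $1$.

Finally, $L_q$ has type $-1$, and (8) gives $[L_2,Y]=0$ if $q>3$. So $X$ and $Y$ are normalized as the definition of type requires. This proves (b). ∎

## 4. Remarks

These are not needed for the theorem. The first two recover the variants recorded in [AM14].

**Characteristic two.** Oddness of $p$ was used only to ensure that $q\ge3$, that $\beta_1\ne0$, and that no $\beta_t$ vanishes in case (I). Suppose $p=2<q$. Case (II) is unchanged, except that $L_q$ is now fake. In case (I), $\beta_t=0$ exactly when $t\equiv1\pmod{2r}$. Since $w^{2-q}=1$, the element $\phi(\xi_2\bar y)=u\,x^{(r-1)}\bar y$ is the only basis element involving $\bar x\bar y$. So (7) describes the subalgebra $\mathcal O^-$ of $H_{\bar x}$, and Step 3 applies to it, again with $L_q$ fake.

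**The case $s=0$.** In case (I) the proof also works for $r=1$, with $X=\xi_0/\alpha_0$. It gives the Nottingham algebras of [AM07] whose diamond types are all finite and not all in $\mathbb F_p$.

**The ground field.** Every $H_b$ with $b\in A$ is a Lie algebra. To see this, adjoin to $\mathcal O$ an invertible indeterminate $E$ with $E_x=bE$ and $E_y=0$. The derivations $\partial_y$ and $E^{-1}\partial_x$ commute, so $[F,G]=E^{-1}(F_yG_x-G_yF_x)$ is a Poisson bracket. It satisfies $[Ef,Eg]=E\{f,g\}_b$, which gives the Jacobi identity for $H_b$.

Hence, for any $\pi\in\mathbb F\setminus\mathbb F_p$, we may take $\sigma=1$ and $S=H_c$ in Steps 2 and 3. This constructs a Nottingham algebra with the diamond pattern in (b) over $\mathbb F$ itself, even when the $p$-th root $\sigma$ required in (I) does not lie in $\mathbb F$.
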